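\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\srank}{\operatorname{srank}}

\begin{document}

\title{Approximating matrices through the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Friedland and Youssef
that any matrix $A$ can be approximated in operator norm by $O(\srank(A))$ of
its normalized columns, all with the same weight. The original argument relies
on the solution of the Kadison-Singer problem. We prove the required form of
that result directly, by showing that one explicit function has no local
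minimum. The only tools are compactness, the second derivative test and the
Cauchy-Schwarz inequality. Sparsification with equal weights and approximate
John's decompositions follow in a few lines.
\end{abstract}

\keywords{Matrix approximation, sparsification, Kadison-Singer,
John's decomposition}

\subjclass[2020]{Primary 15A60; Secondary 52A20, 46B07}

\maketitle

\section{Introduction}

Let $A$ be a real or complex $n\times m$ matrix with no zero column, and let
$\widetilde A$ be the matrix whose columns are those of $A$ rescaled to unit
length. For a multi-set $\sigma\subset[m]$, the matrix $\widetilde A_\sigma$
lists the columns of $\widetilde A$ indexed by $\sigma$, with repetitions. We
write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\HS}$ for the
Hilbert-Schmidt norm and $x\otimes x$ for $xx^*$. For Hermitian matrices,
$M\preceq M'$ (resp.\ $M\prec M'$) means that $M'-M$ is positive semi-definite
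(resp.\ positive definite).

\medskip

The column selection problem asks for a small $\sigma$ such that a multiple of
$\widetilde A_\sigma\widetilde A_\sigma^*$ is close to $AA^*$. Small singular
values of $A$ can be ignored in such an approximation, so the relevant size is
the \emph{stable rank}
$$
\srank(A)=\|A\|_{\HS}^2/\|A\|^2 .
$$
The purpose of this paper is to give an elementary proof of the following
theorem of Friedland and Youssef \cite[Theorem 1.1]{FY}.

\begin{thm}\label{thm-main}
Put $c=1/1600$. For every $n\times m$ matrix $A$ and every $\e>0$, there is a
multi-set $\sigma\subset[m]$ such that $|\sigma|\le \srank(A)/(c\e^2)$ and
\begin{equation}\label{eq-main}
\left\|c\e^2\|A\|^2\,\widetilde A_\sigma\widetilde A_\sigma^*-AA^*\right\|
\le\e\|A\|^2 .
\end{equation}
If $A=\kappa\widetilde A$ with $\kappa>0$, then $\sigma$ can be taken to be a
set, the weight $c\e^2\|A\|^2$ being replaced by $\kappa^2$ when $\kappa^2$ is
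the larger of the two.
\end{thm}

The final proviso is not written in \cite{FY}, but it is necessary. If $A=I_n$
and $\sigma$ is a set, the left side of \eqref{eq-main} is at least
$1-c\e^2$, which exceeds $\e$ for small $\e$, whatever the value of $c$. The
proviso concerns only the trivial case in which all $m$ columns can be kept.

\medskip

Random sampling gives an approximation of this kind with an additional
logarithmic factor in $|\sigma|$; see Rudelson and Vershynin \cite{RV}. The
method of Batson, Spielman and Srivastava \cite{BSS} avoids the logarithm for
decompositions of the identity, but produces unequal weights. Friedland and
Youssef obtain equal weights by repeated halving. Each halving uses the theorem
of Marcus, Spielman and Srivastava \cite{MSS}, whose proof rests on real stable
polynomials, interlacing families and a multivariate barrier argument. Nearly
all of the difficulty of Theorem~\ref{thm-main} lies in that step. We replace
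it by the next statement, which we prove from scratch.

\begin{thm}\label{thm-signs}
Let $T_1,\dots,T_m$ be positive semi-definite $n\times n$ matrices. There are
signs $s_1,\dots,s_m\in\{-1,1\}$ such that
$$
\Big\|\sum_{i\le m}s_iT_i\Big\|\le
11\,\Big\|\sum_{i\le m}\tr(T_i)\,T_i\Big\|^{1/2}.
$$
\end{thm}

For $T_i=v_i\otimes v_i$ this contains Weaver's formulation \cite{We} of the
Kadison-Singer problem. The statement is known, and only its proof is new.
Kyng, Luh and Song \cite{KLS} proved the rank one case with constant $4$, using
interlacing polynomials. In 2026, Ezeunala and Jiang \cite{EJ}, Kathuria
\cite{Ka}, and Song and Yue \cite{SY} found algorithmic proofs based on
potential functions. Jadbabaie, Saberi and Sra \cite{JSS} then treated
arbitrary rank, with constant $3.37$.

\medskip

These algorithmic proofs, and \cite{EJ} in particular, are the closest to ours,
and we take their underlying mechanism from them. The two ends of the spectrum
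are controlled by two resolvents. Each undecided index carries a reserve
proportional to the size of the resolvents on $T_i$. A large reserve pays for
fixing the sign, and when all reserves are small, a concavity gain outweighs
the convexity of matrix inversion. In \cite{EJ,JSS} the potential is the value
of a semidefinite program. To show that it can be decreased, even with no
regard for running time, those papers establish duality and smoothness of the
optimizer, invert a coupled linearized system, and construct a suitable
covariance for the next step.

\medskip

Our proof needs none of these steps. We make the reserves free variables,
subject to one scalar inequality per index, and put these inequalities in a
logarithmic barrier. The potential is then an explicit function, which we
differentiate twice. Each index has two variables and one constraint, so half
of all directions leave the constraints unchanged to first order, and a trace
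computation shows that the second derivative is negative in one of them. In
exchange, our constant is larger than that of \cite{JSS} and we claim no
algorithm.

\medskip

Three further ideas are borrowed. The trace of the resolvent is the barrier of
\cite{BSS}. Comparing the trace of a Hessian with the dimension of a subspace
is familiar from partial coloring arguments such as \cite{LWZ}, and Friedland
\cite{Fr} applies it at a global minimum to obtain weighted sparsifiers.
Finally, we pass from Theorem~\ref{thm-signs} to Theorem~\ref{thm-main} by the
halving of \cite{FY}, arranged as the binary rounding of Lov\'asz, Spencer and
Vesztergombi \cite{LSV}.

\medskip

Section~\ref{sec-proof} contains the complete proofs of both theorems and uses
no outside result. Sections~\ref{sec-equal} and~\ref{sec-john} recover the two
consequences of Theorem~\ref{thm-main} on which the geometric applications in
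\cite{FY} are based.

\section{Proofs of the main results}\label{sec-proof}

We use the function $f(t)=\int_0^t e^{-s^2/2}\,ds$. It is odd and satisfies
$$
0<f'\le1,\qquad f''(t)=-t f'(t),\qquad
f(1)\ge\int_0^1\Big(1-\frac{s^2}2\Big)ds=\frac56 .
$$

Let $T_1,\dots,T_m$ be non-zero positive semi-definite matrices. Consider the
$2n\times2n$ block diagonal matrices
$$
P_i=T_i\oplus0,\qquad Q_i=0\oplus T_i,\qquad S_i=P_i+Q_i .
$$
For $a,b\in[-1,1]^m$, put
$$
N=\sum_{i\le m}\big(f(a_i)P_i+f(b_i)Q_i\big),
$$
and whenever $N\prec9I$, put
$$
X=(9I-N)^{-1},\qquad z_i=\tr(S_iX)>0,\qquad g_i=a_i+b_i-16z_i .
$$

One should think of $[-b_i,a_i]$ as a range of values still available to the
$i$-th sign. The condition $g_i>0$ keeps this interval long compared with
$z_i$, and the goal is to move every interval until it reaches $1$ or $-1$. The
following proposition says that we never get stuck on the way.

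\begin{prp}\label{prp-no-min}
Let $J\subset[m]$ be non-empty, and fix $a_i,b_i$ for $i\notin J$. Let $\Omega$
be the open set of those $(a_i,b_i)_{i\in J}\in(-1,1)^{2|J|}$ for which
$N\prec9I$ and $g_i>0$ for all $i\in J$. Then
$$
F=\tr X-\sum_{i\in J}\ln g_i
$$
has no local minimum in $\Omega$.
\end{prp}

\begin{proof}
Suppose that there is a local minimum, and evaluate everything at that point.
All sums in this proof run over $i\in J$. Put
$$
w_i=a_i+b_i>16z_i,\qquad \mu_i=1/g_i,\qquad
W=I+16\sum\mu_iS_i,\qquad Y=XWX .
$$
Let dots denote derivatives at $t=0$ along the line $(a+th,\,b+tk)$, where
$h,k\in\R^J$. Then
\begin{align*}
\dot N&=\sum\big(f'(a_i)h_iP_i+f'(b_i)k_iQ_i\big),\\
\ddot N&=-\sum\big(a_if'(a_i)h_i^2P_i+b_if'(b_i)k_i^2Q_i\big),\\
\dot X&=X\dot NX,\qquad \ddot X=2X\dot NX\dot NX+X\ddot NX,\\
\dot F&=\tr(W\dot X)-\sum\mu_i(h_i+k_i),\qquad
\ddot F=\tr(W\ddot X)+\sum\mu_i^2\dot g_i^2 .
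\end{align*}
Since $\dot F=0$ for all $(h,k)$, we have
\begin{equation}\label{eq-first}
f'(a_i)\tr(YP_i)=f'(b_i)\tr(YQ_i)=\mu_i\qquad(i\in J).
\end{equation}
Substituting this in $\ddot F$ gives
\begin{equation}\label{eq-second}
0\le\ddot F=2E-\sum\mu_i(a_ih_i^2+b_ik_i^2)+\sum\mu_i^2\dot g_i^2,
\end{equation}
where
$$
E=\tr(WX\dot NX\dot NX)=\tr(Y\dot NX\dot N)
$$
is a positive semi-definite quadratic form in $(h,k)$. We estimate the trace of
$E$ with respect to the Euclidean norm
$$
|(h,k)|^2=\sum\mu_iw_i(h_i^2+k_i^2)
$$
in two ways.

\medskip

\emph{Upper bound.} We have $P_iXP_i\preceq\tr(P_iX)P_i$, because the positive
semi-definite matrix $P_i^{1/2}XP_i^{1/2}$ has norm at most its trace. By
\eqref{eq-first} and $f'\le1$, it follows that
$$
E(e_i,0)=f'(a_i)^2\tr(YP_iXP_i)\le\mu_i\tr(P_iX).
$$
Likewise $E(0,e_i)\le\mu_i\tr(Q_iX)$. The vectors $(e_i,0)$ and $(0,e_i)$ form
an orthogonal basis and have squared norm $\mu_iw_i$. Hence the trace of $E$ is
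at most
\begin{equation}\label{eq-upper}
\sum\frac{\tr(P_iX)+\tr(Q_iX)}{w_i}=\sum\frac{z_i}{w_i}<\frac{|J|}{16}.
\end{equation}

\emph{Lower bound.} Let $L$ be the subspace of all $(h,k)$ such that
$\dot g_i=0$, that is $h_i+k_i=16\dot z_i$, for every $i\in J$. It is defined
by $|J|$ linear equations in $2|J|$ unknowns, so $\dim L\ge|J|$.

The Cauchy-Schwarz inequality for the matrices $X^{1/2}S_i^{1/2}$ and
$X^{1/2}\dot NXS_i^{1/2}$ reads
$$
\dot z_i^2=\big(\tr(S_iX\dot NX)\big)^2\le z_i\,\tr(S_iX\dot NX\dot NX).
$$
Since $W\succeq16\sum\mu_iS_i$ and $w_i>16z_i$, we get on $L$
\begin{equation}\label{eq-cs}
E\ge16\sum\mu_i\frac{\dot z_i^2}{z_i}\ge\sum\mu_i\frac{(h_i+k_i)^2}{w_i}.
\end{equation}
Next, $|a_i-b_i|\le2$, so
\begin{align*}
a_ih_i^2+b_ik_i^2
&=\frac{w_i}2(h_i^2+k_i^2)+\frac{a_i-b_i}2(h_i+k_i)(h_i-k_i)\\
&\ge\frac{w_i}2(h_i^2+k_i^2)-\frac2{w_i}(h_i+k_i)^2-\frac{w_i}8(h_i-k_i)^2\\
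&\ge\frac{w_i}4(h_i^2+k_i^2)-\frac2{w_i}(h_i+k_i)^2 .
\end{align*}
On $L$ the last sum in \eqref{eq-second} vanishes. Therefore \eqref{eq-second}
and \eqref{eq-cs} give
$$
2E\ge\tfrac14|(h,k)|^2-2E,\qquad\text{that is,}\qquad
E\ge\tfrac1{16}|(h,k)|^2\quad\text{on }L.
$$
Complete an orthonormal basis of $L$ to one of the whole space. As $E\ge0$, its
trace is at least $\dim L/16\ge|J|/16$. This contradicts \eqref{eq-upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-signs}}
After discarding zero matrices and rescaling, we may assume that
$\|\sum_{i\le m}\tr(T_i)T_i\|=1$. Given $a,b\in[-1,1]^m$, call the index $i$
\emph{settled} if $a_i=1$ or $b_i=1$. Call $(a,b)$ \emph{admissible} if
$N\prec9I$ and $g_i>0$ for every unsettled $i$.

\medskip

The point $a_i=b_i=\min(1,4\tr T_i)$ is admissible. Indeed,
$f(a_i)\le4\tr T_i$ gives $N\preceq4I$ and $X\preceq I/5$. Thus every unsettled
$i$ satisfies
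$$
16z_i\le\tfrac{32}5\tr T_i<8\tr T_i=a_i+b_i .
$$

Choose an admissible point whose set $J$ of unsettled indices is as small as
possible, and suppose that $J\neq\emptyset$. Fix its coordinates outside $J$,
and let $\Omega$ and $F$ be as in Proposition~\ref{prp-no-min}. For $i\in J$ we
have $a_i,b_i<1$ and $a_i+b_i>0$, so our point lies in $\Omega$. Take a
minimizing sequence for $F$ in $\Omega$ which converges in the closed cube.
Since $\tr X>0$ and $g_i\le2$, each term of $F$ is bounded below, and hence
each term is bounded above along the sequence. So $X$ stays bounded and the
$g_i$, $i\in J$, stay away from $0$. The limit therefore satisfies $N\prec9I$
and $g_i>0$ for all $i\in J$, and in particular it is admissible. By the
minimality of $J$, no index of $J$ is settled there. Thus the limit lies in
$\Omega$ and minimizes $F$, contradicting Proposition~\ref{prp-no-min}.

\medskip

Hence there is an admissible point at which every index is settled. Put $s_i=1$
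if $a_i=1$, and $s_i=-1$ otherwise, in which case $b_i=1$. Then $s_i\le a_i$
and $-s_i\le b_i$. Since $f$ is odd and increasing,
\begin{align*}
f(1)\sum_{i\le m}s_iT_i&\preceq\sum_{i\le m}f(a_i)T_i\prec9I,\\
-f(1)\sum_{i\le m}s_iT_i&\preceq\sum_{i\le m}f(b_i)T_i\prec9I .
\end{align*}
As $9/f(1)\le54/5<11$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm-main}}
We may assume that $\|A\|=1$. We may also assume that $\e\le1$, since otherwise
$\sigma=\emptyset$ works. Write the columns of $A$ as $\sqrt{p_i}\,x_i$ with
$\|x_i\|_2=1$, and put $B(q)=\sum_{i\le m}q_i\,x_i\otimes x_i$ for $q\in\R^m$.
Then $B(p)=AA^*$ and $\sum_i p_i=\srank(A)$.

We claim that for every $0<\tau\le c$ there is $q\in\tau\Z^m$ with
\begin{equation}\label{eq-round}
\max_i|q_i-p_i|<\tau,\qquad \sum_iq_i\le\sum_ip_i,\qquad
\|B(q)-B(p)\|\le40\sqrt\tau .
\end{equation}
The first condition forces $q_i\ge0$. If $\tau\le1/m^2$, round every $p_i$ down
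to a multiple of $\tau$, which makes an error of at most $m\tau\le\sqrt\tau$.
It is therefore enough to pass from $\tau$ to $2\tau$.

\medskip

Let $q$ satisfy \eqref{eq-round}, so that $\|B(q)\|\le1+40\sqrt c=2$. Let $K$
be the set of those $i$ for which $q_i/\tau$ is odd, and put
$T_i=\tau\,x_i\otimes x_i$. Since $q_i\ge\tau$ on $K$,
$$
\sum_{i\in K}\tr(T_i)T_i\preceq\tau B(q)\preceq2\tau I .
$$
Theorem~\ref{thm-signs} gives signs with
$\|\sum_{i\in K}s_iT_i\|\le11\sqrt{2\tau}$. Reversing all of them if necessary,
we may assume that $\sum_{i\in K}s_i\le0$. Replace $q_i$ by $q_i+\tau s_i$ for
each $i\in K$. The new vector lies in $2\tau\Z^m$ and satisfies
\eqref{eq-round} with $2\tau$ in place of $\tau$, because
$40\sqrt\tau+11\sqrt{2\tau}\le40\sqrt{2\tau}$. This proves the claim.

\medskip

Now take $\tau=c\e^2$, and let $\sigma$ contain each index $i$ exactly
$q_i/\tau$ times. Then $|\sigma|\le\srank(A)/\tau$ and
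$B(q)=\tau\widetilde A_\sigma\widetilde A_\sigma^*$. Since $40\sqrt\tau=\e$, we
obtain \eqref{eq-main}.

Finally, suppose that $p_i=\kappa^2$ for all $i$. If $\kappa^2\le\tau$, then
$q_i<2\tau$ for all $i$, so $\sigma$ is a set. If $\kappa^2>\tau$, then
$m=\srank(A)/\kappa^2<\srank(A)/\tau$, and the set $\sigma=[m]$ with weight
$\kappa^2$ reproduces $AA^*$ exactly. \qed

\section{Sparsification with equal weights}\label{sec-equal}

For a decomposition of the identity, the common weight can be expressed in
terms of $|\sigma|$. This gives \cite[Corollary 3.1]{FY}.

\begin{cor}\label{cor-equal}
Let $v_1,\dots,v_m\in\R^n$ be non-zero vectors such that
$\sum_{i\le m}v_i\otimes v_i=I_n$, and let $0<\e\le1$. There is a non-empty
multi-set $\sigma\subset[m]$ with $|\sigma|\le9n/(c\e^2)$ and
$$
\Big\|\frac n{|\sigma|}\sum_{i\in\sigma}\frac{v_i\otimes v_i}{\|v_i\|_2^2}
-I_n\Big\|\le\e .
$$
When the $v_i$ have equal norms, $\sigma$ can be taken to be a set.
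\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-main} with $\e/3$ to the matrix with columns $v_i$. We
obtain $\sigma$ and a weight $\tau>0$ such that the eigenvalues of
$M=\tau\sum_{i\in\sigma}v_i\otimes v_i/\|v_i\|_2^2$ lie in $[1-\e/3,1+\e/3]$.
So does their mean $\tau|\sigma|/n$. The ratio of two numbers in this interval
lies in $[1-\e,1+\e]$, so it remains to divide $M$ by that mean.
\end{proof}

\section{Approximate John's decompositions}\label{sec-john}

A John's decomposition in $\R^n$ consists of unit vectors $x_i$ and weights
$c_i>0$ with $\sum_ic_i\,x_i\otimes x_i=I_n$ and $\sum_ic_ix_i=0$. The next
statement is \cite[Theorem 4.1]{FY}. As in that paper, the second condition is
handled by adding one dimension, a device used earlier by Ball \cite{Ba}.

\begin{cor}\label{cor-john}
Let $\{x_i,c_i\}_{i\le m}$ be a John's decomposition in $\R^n$, and let
$0<\e\le1$. There is a non-empty multi-set $\sigma\subset[m]$ with
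$|\sigma|\le72n/(c\e^2)$ such that the vector
$u=\frac1{|\sigma|}\sum_{i\in\sigma}x_i$ satisfies
$\|u\|_2\le\e/(2\sqrt n)$ and
$$
\Big\|\frac n{|\sigma|}\sum_{i\in\sigma}(x_i-u)\otimes(x_i-u)-I_n\Big\|\le\e .
$$
\end{cor}

\begin{proof}
Taking traces gives $\sum_ic_i=n$. Hence the vectors
$v_i=\sqrt{c_i}\,(x_i,n^{-1/2})$ satisfy $\sum_iv_i\otimes v_i=I_{n+1}$ and
$\|v_i\|_2^2=c_i(n+1)/n$. Apply Corollary~\ref{cor-equal} to them with $\e/2$,
and put $M=\frac n{|\sigma|}\sum_{i\in\sigma}x_i\otimes x_i$. Its conclusion is
$$
\left\|\begin{pmatrix}M-I_n&\sqrt n\,u\\ \sqrt n\,u^*&0\end{pmatrix}\right\|
\le\frac\e2 .
$$
Thus $\|M-I_n\|\le\e/2$ and $\sqrt n\,\|u\|_2\le\e/2$. The matrix to be
estimated is $M-n\,u\otimes u-I_n$, whose norm is at most $\e/2+\e^2/4\le\e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} K.~Ball, \emph{Volume ratios and a reverse isoperimetric
inequality}, J. London Math. Soc. (2) \textbf{44} (1991), 351--359.

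\bibitem{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava,
\emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. \textbf{41} (2012),
1704--1721.

\bibitem{EJ} E.~Ezeunala and H.~Jiang, \emph{Kadison--Singer in deterministic
polynomial time}, arXiv:2609.17266 (2026).

\bibitem{Fr} O.~Friedland, \emph{Variational sparsification, functional Helly
theorems, and distance to the cube}, arXiv:2610.36917 (2026).

\bibitem{FY} O.~Friedland and P.~Youssef, \emph{Approximating matrices and
convex bodies through Kadison-Singer}, arXiv preprint (May 2016).

\bibitem{JSS} A.~Jadbabaie, A.~Saberi and S.~Sra, \emph{Kadison--Singer
partitions and Bilu--Linial graph signings in polynomial time},
arXiv:2609.23855 (2026).

\bibitem{Ka} T.~Kathuria, \emph{A walk from free probability to matrix
discrepancy II: Weaver's problem and the Kadison-Singer conjecture},
arXiv:2609.18913 (2026).

\bibitem{KLS} R.~Kyng, K.~Luh and Z.~Song, \emph{Four deviations suffice for
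rank 1 matrices}, Adv. Math. \textbf{375} (2020), 107366.

\bibitem{LWZ} L.~C. Lau, R.~Wang and H.~Zhou, \emph{Spectral sparsification by
deterministic discrepancy walk}, Symposium on Simplicity in Algorithms (SOSA),
SIAM, 2025.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi, \emph{Discrepancy of
set-systems and matrices}, European J. Combin. \textbf{7} (1986), 151--160.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava, \emph{Interlacing
families II: Mixed characteristic polynomials and the Kadison-Singer problem},
Ann. of Math. (2) \textbf{182} (2015), 327--350.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{Sampling from large matrices:
an approach through geometric functional analysis}, J. ACM \textbf{54} (2007),
Art.~21.

\bibitem{SY} Song and Yue, \emph{Polynomial time algorithms for the
Kadison--Singer problem}, preprint (2026), as cited in \cite{EJ,JSS}.

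\bibitem{We} N.~Weaver, \emph{The Kadison-Singer problem in discrepancy
theory}, Discrete Math. \textbf{278} (2004), 227--239.

\end{thebibliography}

\end{document}
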